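\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\lw}{\mathsf{w}}
\newcommand{\lz}{\mathsf{n}}
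\newcommand{\lb}{\mathsf{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cluster Structures for Arbitrary Grid Plabic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ring of regular functions on the moduli stack of decorated sheaves for the Legendrian link of any grid plabic graph. The stack is an irreducible normal local complete intersection. The divisors outside its initial torus are indexed by the prime lenses of the graph, and its ring of functions is the degree zero part of an upper cluster algebra graded by the class group. We deduce that the completeness hypothesis in the theorem of Casals and Weng holds exactly when any two sugar-free hulls are nested or disjoint, and that the conclusion of their theorem fails for every other graph. A graph with four faces is a counterexample to the theorem without its hypothesis.
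\end{abstract}

\maketitle

\section{Introduction}

This article computes the ring of regular functions on the moduli stack of decorated sheaves associated with an arbitrary grid plabic graph. Casals and Weng \cite{CW} proved that this ring is an upper cluster algebra when the graph is \emph{complete}, a hypothesis which includes the factoriality of the ring itself. We show that the hypothesis cannot be dropped, that it can be read directly from the graph, and that a corrected statement holds with no hypothesis.

The correction is to mutate at more cycles. The sugar-free hulls of \cite{CW} belong to a larger family of regions, which we call prime lenses, and the boundaries of prime lenses can be linearly dependent. The other new ingredients are a statistic on permutations, which bounds the dimensions of all strata in the presence of lollipops, and a reduction of every prime lens to the Hopf link.

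\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(9,0); \draw (0,2)--(9,2); \draw (2,1)--(7,1);
\foreach \x/\yb/\yw in {1/2/0,3/1/0,4/1/2,5/2/1,6/0/1,8/2/0}{
 \draw (\x,\yb)--(\x,\yw);
 \draw[fill=black] (\x,\yb) circle (0.1);
 \draw[fill=white] (\x,\yw) circle (0.1);}
\foreach \x/\y in {0/0,0/2,2/1}{\draw[fill=white] (\x,\y) circle (0.1);}
\foreach \x/\y in {9/0,9/2,7/1}{\draw[fill=black] (\x,\y) circle (0.1);}
\node at (2.4,1.5) {$f$}; \node at (6.6,1.5) {$g$};
\node at (4.5,1.5) {$p$}; \node at (4.5,0.5) {$q$};
\end{tikzpicture}
\caption{A grid plabic graph with four sugar-free hulls and five prime lenses. Its ring of functions is not factorial.}
\label{fig:example}
\end{figure}

\subsection{Scientific Context}
Moduli of sheaves with singular support on a Legendrian link were studied in \cite{STZ} and related to cluster varieties in \cite{STWZ}. The main theorem of \cite{CW} builds a cluster $\mathcal A$-structure for each complete grid plabic graph, with microlocal merodromies as cluster variables. Completeness is verified there for shuffle graphs. The criterion given for factoriality requires a positive braid containing a half twist, which identifies the moduli with a braid variety up to torus factors.

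Cluster structures on all braid varieties were then constructed in \cite{CGGLSS,GLSBS,GLS}; see \cite{Survey} for a recent survey. Two-bridge links are treated in \cite{CHW}, and atlases of cluster tori for alternating diagrams in \cite{GK}. Casals and Li \cite{CL} proved, for any Legendrian link, that a merodromy is regular if it is positive on a compressing system that forms a Lagrangian skeleton. These results do not determine the ring of functions for a general grid plabic graph, whose moduli stack need not be a variety (Example \ref{ex:stack}).

Our method has three precedents. The strata in Section \ref{sec:strata} are analogues of the Deodhar and ruling strata \cite{Deodhar,HR}, and the idea of finding cluster variables through the strata of codimension one is that of the Deodhar hypersurfaces in \cite{GLSBS,GLS}. For braid varieties, the codimension of a stratum is a sum of non-negative local terms. Lollipops contribute negative terms, and this is the main difficulty here. Lemma \ref{lem:laurent} is a version in arbitrary rank of a theorem proved in rank two by Cruz Morales and Galkin \cite{CMG}, following \cite{BFZ}. Finally, the use of a grading by the class group follows Gross, Hacking and Keel \cite{GHK}.

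\subsection{Main Results}
Let $\bG$ be a grid plabic graph, $\La$ its Legendrian link, and $T\subset\La$ a finite set of marked points meeting every component. Let $\fM=\fM(\La,T)$ be the stack of decorated microlocal rank-one sheaves of \cite{CW}. Let $L$ be the conjugate surface of $\bG$, which is the surface underlying the initial filling in \cite{CW}. Intersection gives a perfect pairing $\ip{\cdot}{\cdot}$ between
\[
M=H_1(L\setminus T,\La\setminus T)\qquad\text{and}\qquad N=H_1(L,T).
\]
The stack $\fM$ contains an initial torus $U_0$, whose characters are the microlocal merodromies $A_\eta$, $\eta\in M$. For an absolute cycle $\gamma$ we write $X_\gamma=A_\gamma$.

Orient the horizontal edges of $\bG$ to the right and the vertical edges from black to white. A \emph{lens} is a closed disk bounded by two directed paths with common endpoints. It is \emph{prime} if no directed path joins two of its boundary points through its interior. Let $\cR$ be the set of prime lenses, and let $\gamma_R\in H_1(\bG)=H_1(L)$ be the boundary of $R$. Every sugar-free hull is a prime lens, and we set
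\[
\rho=\#\{\text{prime lenses}\}-\#\{\text{sugar-free hulls}\}\ge 0.
\]

Choose classes $\gamma_j$, $j\in J$, that complete the boundaries of the hulls to a basis of $N$, and put $I=\cR\sqcup J$. Let $\cU(\bG)$ be the upper cluster algebra with mutable variables $x_R$, $R\in\cR$, invertible frozen variables $x_j$, $j\in J$, and exchange matrix $\epsilon_{Ri}=\ip{\gamma_R}{\gamma_i}$. We embed $M$ in $\Z^I$, and $\cO(U_0)$ in the initial Laurent ring, by
\begin{equation}\label{eq:embed}
A_\eta=\prod_{i\in I}x_i^{\ip{\eta}{\gamma_i}}.
\end{equation}
The algebra $\cU(\bG)$ is graded by $\Z^I/M\cong\Z^\rho$.

\begin{thm}[Main Result]\label{thm:main}
For every grid plabic graph $\bG$, the stack $\fM$ is an irreducible normal local complete intersection, and the following hold.
\begin{itemize}
\item[(i)] The irreducible components of $\fM\setminus U_0$ are divisors $D_R$, one for each prime lens $R$, and
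\[
\ord_{D_R}A_\eta=\ip{\eta}{\gamma_R}.
\]
In particular, $A_\eta$ is a global regular function if and only if $\ip{\eta}{\gamma_R}\ge0$ for all $R\in\cR$.
\item[(ii)] For each $R\in\cR$ there is an open torus $U_R\subset\fM$ whose characters are the mutated merodromies $A_\eta(1+X_{\gamma_R})^{-\ip{\eta}{\gamma_R}}$. The tori $U_0$ and $U_R$, $R\in\cR$, cover $\fM$ up to codimension two.
\item[(iii)] The divisor class group of $\fM$ is $\Z^I/M\cong\Z^\rho$, and $\cO(\fM)$ is the degree zero part of $\cU(\bG)$.
\end{itemize}
\end{thm}

By definition \cite[\S4.8]{CW}, $\bG$ is complete if $\cO(\fM)$ is factorial and, whenever a face $g$ lies in the hull of a face $f$, the merodromy of $g$ vanishes wherever that of $f$ does. We call $\bG$ \emph{laminar} if any two of its sugar-free hulls are nested or have no face in common. The next result gives the exact range of validity of \cite[Theorem 1.1]{CW}.

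\begin{thm}\label{thm:sharp}
For a grid plabic graph $\bG$, the following are equivalent.
\begin{itemize}
\item[(a)] $\bG$ is laminar.
\item[(b)] $\bG$ is complete.
\item[(c)] $\cO(\fM)$ is factorial.
\item[(d)] For some, equivalently every, basis of $N$ containing the boundaries of the hulls, the dual merodromies are regular on $\fM$.
\item[(e)] $\cO(\fM)$ is an upper cluster algebra of geometric type having $U_0$ as a cluster torus.
\end{itemize}
In this case $\cO(\fM)=\cU(\bG)$, and the dual merodromies form the initial cluster. Those dual to hulls are prime, and the others are units.
\end{thm}

The graph in Figure \ref{fig:example} is not laminar, so it fails all of (a)--(e). For the undecorated moduli $\cM_1(\La)$ we obtain the following.

\begin{cor}\label{cor:X}
For every grid plabic graph, $\cO(\cM_1(\La))$ consists of the Laurent polynomials in the monodromies $X_\gamma$ that remain Laurent after every sequence of mutations of the collection $(\gamma_R)_{R\in\cR}$.
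\end{cor}

Our results concern the moduli stack and its functions, and $L$ enters only as a topological surface. We do not construct Lagrangian compressing disks for the prime lenses that are not hulls. We also do not decide whether $\cU(\bG)$ equals its cluster algebra.

\smallskip
\noindent{\bf Notation.} We work over $\C$. We write $\ell(u)$ for the length of a permutation $u$, $s_k$ for the transposition $(k\ \,k+1)$, and $[a]_+=\max(a,0)$.

\section{Grid Plabic Graphs, Lenses and Sheaves}\label{sec:setup}

In this section we compare prime lenses with sugar-free hulls. We then recall the description of $\fM$ by flags, and of its initial torus.

\subsection{Grid plabic graphs as words}
A grid plabic graph, or GP-graph, consists of disjoint horizontal \emph{lines} and of vertical edges. Each line runs from a white univalent vertex on the left to a black one on the right; these vertices are the \emph{lollipops}. Each vertical edge joins trivalent vertices of opposite colors on two lines and crosses no line. The \emph{faces} are the bounded components of $\R^2\setminus\bG$. We do not assume that $\bG$ is connected.

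After a small isotopy, $\bG$ is read from left to right as a word of length $m$. The letters separate \emph{columns} $c=0,\dots,m$. Column $c$ contains $n_c$ lines, numbered from the bottom, and $n_0=n_m=0$. Its $k$th \emph{gap} lies between lines $k$ and $k+1$. There are four kinds of letters: an \emph{up edge} from line $k$ to line $k+1$, a \emph{down edge} from line $k+1$ to line $k$, a white lollipop creating line $k$, and a black lollipop ending line $k$. Any word that begins and ends with no lines defines a GP-graph.

With our orientation, a black trivalent vertex has one incoming edge and a white one has one outgoing edge. We tilt the vertical edges slightly, so that the coordinate $x$ increases strictly along directed paths.

\subsection{Lenses and sugar-free hulls}
Following \cite[\S2.3]{CW}, a \emph{region} is a union of faces with connected closure. We identify it with that closure. It is \emph{sugar-free} if its left-pointing $270^\circ$ corners are white and its right-pointing $270^\circ$ corners are black. If a face $f$ lies in some sugar-free region, its \emph{hull} $\bS_f$ is the intersection of all such regions.

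\begin{lemma}\label{lem:sugar}
The sugar-free regions are exactly the lenses.
\end{lemma}
\begin{proof}
The boundary of a region is a disjoint union of simple cycles. The local extrema of $x$ on it are the black left-pointing corners and the white right-pointing corners. So the region is sugar-free if and only if none of these extrema is a reflex corner. This excludes holes, since the leftmost point of a hole is reflex. On a simple polygon, the convex extrema outnumber the reflex ones by two. Hence the region is sugar-free if and only if it is a disk with exactly two extrema, that is, a lens.
\end{proof}

The leftmost and rightmost points of a lens $R$ are its \emph{source} and \emph{sink}. A \emph{chord} is a directed path with endpoints on $\partial R$ and otherwise in the interior. A chord cuts $R$ into two lenses, and $R$ is prime when it has no chord.

\begin{lemma}\label{lem:union}
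\begin{itemize}
\item[(1)] If two prime lenses $R,R'$ share a face, then $R\cap R'$ is a lens and $R\cup R'$ is a prime lens.
\item[(2)] A prime lens cannot be tiled by two or more lenses.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let the lower and upper boundaries of $R$ and $R'$ be the graphs of $l\le t$ and $l'\le t'$. Let $\Omega$ be the intersection of the interiors of their domains. We claim that $l<t'$ and $l'<t$ on all of $\Omega$. Both inequalities hold at some point. If a maximal interval where they hold has its left endpoint $x_0$ in $\Omega$, then, say, $l(x_0)=t'(x_0)$. At $x_0$ the lower path of $R$ passes from $\partial R'$ into the interior of $R'$. It stays there because $R'$ has no chord, so the sink of $R$ is interior to $R'$. In the same way the sink of $R'$ is interior to $R$. This is impossible, since sinks are rightmost points. A right endpoint in $\Omega$ is excluded by using sources. This proves the claim.

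It follows that $R\cap R'$ and $R\cup R'$ are lenses, bounded by maxima and minima of these functions. Also, the interior of $R\cup R'$ is the union of the two interiors. The first edge of a chord of $R\cup R'$ would enter the interior of $R$, say, from $\partial R$. The path could then never leave the interior of $R$, which is a contradiction.

(2) Call an edge a seam if it separates two different tiles. Suppose that a seam ends at an interior vertex $v$, which must be trivalent. If $v$ is black, one of its outgoing edges is a seam. If $v$ is white, its outgoing edge is a seam, because otherwise $v$ would be a reflex extremum of the tile containing that edge. So seams can be continued forward to the boundary, and likewise backward. This produces a chord.
\end{proof}

We identify $H_1(\bG)$ with the integer functions on the faces, by winding numbers. Then $\gamma_R$ is the indicator function of $R$. Let $\mathcal C$ be the real cone spanned by the $\gamma_R$, $R\in\cR$. It contains no line.

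\begin{prop}\label{prop:hulls}
\begin{itemize}
\item[(1)] Every hull is a prime lens.
\item[(2)] The boundaries of the hulls are a basis of a direct summand of $H_1(\bG)$, and this summand contains every $\gamma_R$, $R\in\cR$.
\item[(3)] If $\bG$ is laminar, every prime lens is a hull. Otherwise, $\mathcal C$ is not simplicial.
\end{itemize}
\end{prop}
\begin{proof}
(1) By cutting along chords, each lens containing $f$ contains a prime lens containing $f$. Let $S$ be such a prime lens with the fewest faces. For any prime lens $R\supset f$, the lens $S\cap R$ contains $f$, so $S\subset R$. Thus $S=\bS_f$.

(2) Group the faces that have a hull into classes with equal hulls. A lens is the union of the hulls of its faces, so it is a union of classes. The indicator functions of the classes are a basis of a direct summand. Those of the hulls are related to them by a matrix that is unitriangular for the inclusion order.

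(3) If $\bG$ is laminar, a prime lens is tiled by the maximal hulls that it contains. It is then a hull by Lemma \ref{lem:union}(2).

Otherwise, choose non-nested hulls $\bS_f,\bS_g$ with a common face $p$. The prime lens $R=\bS_f\cup\bS_g$ is not a hull, since the hull of each of its faces lies in $\bS_f$ or in $\bS_g$. Suppose that $\gamma_R=\sum c_i\gamma_{R_i}$ with $c_i>0$, so that $R_i\subset R$. The $R_i$ containing $f$ have total weight $1$ and contain $p$. They are therefore exactly the $R_i$ containing $p$, and the same holds for $g$. These $R_i$ equal $R$, and there can be no others. So $\gamma_R$ spans an extremal ray of $\mathcal C$. The same argument with $f=g=p$ shows that each hull spans an extremal ray. By (2), $\mathcal C$ has more extremal rays than its dimension.
\end{proof}

\subsection{Sheaves as pairs of flags}\label{ssec:flags}
A \emph{pair} of rank $n$ is an $n$-dimensional vector space $V$ with complete flags $F_\bullet$ and $E^\bullet$, indexed so that $\dim F_k=\operatorname{codim}E^k=k$. Let $\cM(\bG)$ be the stack of the following data. Each column $c$ carries a pair of rank $n_c$. The pairs $(V,F,E)$ and $(V',F',E')$ before and after a letter are related as follows.
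\begin{itemize}
\item[-] Up edge in gap $k$: $V'=V$, $E'=E$, and $F'$ differs from $F$ exactly in $F_k$.
\item[-] Down edge in gap $k$: $V'=V$, $F'=F$, and $E'$ differs from $E$ exactly in $E^k$.
\item[-] White lollipop at $k$: $V$ is a hyperplane of $V'$ which contains $F'_{k-1}+E'^k$ but neither $F'_k$ nor $E'^{k-1}$. It carries the induced flags.
\item[-] Black lollipop at $k$: $V'=V/K$ for a one-dimensional $K\subset F_k\cap E^{k-1}$ contained in neither $F_{k-1}$ nor $E^k$. It carries the induced flags.
\end{itemize}

We use the following description from \cite[\S2.4 and \S4.1.1]{CW}, which rests on \cite{STZ}. The link $\La$ has a front with a lower and an upper strand for each line. Up edges give crossings of lower strands and down edges give crossings of upper strands. The stack $\cM(\bG)$ is the stack of microlocal rank-one sheaves for this front, and $\cO(\cM_1(\La))=\cO(\cM(\bG))$. The microlocal stalks on the two strands of line $k$ are $F_k/F_{k-1}$ and $E^{k-1}/E^k$. A decoration trivializes the microlocal stalk on each arc of $\La\setminus T$, so $\fM\to\cM(\bG)$ is a $(\C^\times)^{|T|}$-torsor.

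There are two symmetries. \emph{Reflection} in a horizontal axis exchanges $F_k$ and $E^{n-k}$. \emph{Duality} reverses the word, exchanges the colors, and replaces $(V,F_k,E^k)$ by $(V^*,(E^k)^\perp,F_k^\perp)$.

For each gap, consider the closed substack where the determinant of $F_k\oplus E^k\to V$ vanishes. It is unchanged across an edge in another gap. It is unchanged across a black lollipop, since $K$ lies in one summand and misses the other, and dually across a white lollipop. So it depends only on the face $f$ containing the gap, and we denote it by $Z_f$. It is empty for the unbounded component of $\R^2\setminus\bG$. On $\fM$, the decoration turns $\det(F_k\to V/E^k)$ into a regular function $\Delta_f$, well defined up to a unit.

\subsection{The initial torus}\label{ssec:torus}
The complement of all the $Z_f$ is the \emph{transverse locus}. There, each $V$ is the direct sum of the one-dimensional spaces $F_k\cap E^{k-1}$, one for each line. In these decompositions, the map $V\to V'$ has a nonzero entry for each line that continues through the letter. For an edge it has one more nonzero entry, from the tail to the head. All other entries vanish. Thus the transverse locus is the stack of rank-one local systems on $\bG$.

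The surface $L$ has a disk for each line, bounded by its two strands, and a twisted band for each vertical edge. It is oriented, has boundary $\La$, and retracts to $\bG$. The microlocal stalks are the stalks of the above local system along $\partial L$, and the parallel transports agree up to a fixed sign at each crossing. We fix the identification at one point of each arc of $\La\setminus T$. The preimage $U_0\subset\fM$ of the transverse locus then becomes $\operatorname{Hom}(M,\C^\times)$. This is the initial chart of \cite{CW}, and its characters $A_\eta$ are the merodromies of \cite[\S4.6]{CW}, up to sign. The function $X_\gamma$ is the monodromy along $\gamma$ of the local system on $\bG$.

Suppose that the face $f$ contains gap $k$ of some column. Let $\eta_f\in M$ be the sum of the arcs which cross the disks of the first $k$ lines, from the lower strand to the upper strand. Then $A_{\eta_f}=\pm\Delta_f$, as in \cite[\S4.6]{CW}. We normalize the sign of the pairing so that
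\begin{equation}\label{eq:winding}
\ip{\eta_f}{\gamma}=\gamma(f),\qquad \gamma\in H_1(\bG).
\end{equation}
The lattice $M$ is generated by the $\eta_f$ and the small arcs around the marked points. These small arcs pair trivially with $H_1(L)$, and their merodromies are units on $\fM$. Finally, the exact sequences of the two pairs show that $H_1(L)$ is a direct summand of both $M$ and $N$. The pairing is skew-symmetric on it.

\section{Relative Positions of Flags and Boundary Strata}\label{sec:strata}

In this section we stratify $\cM(\bG)$ by relative positions. We prove that the transverse locus is dense and describe the strata of codimension one.

\subsection{A statistic on permutations}
View $u\in S_n$ as the set of points $(x,u(x))$. We say that $(x,y)$ \emph{dominates} $(x',y')$ if $x'<x$ and $y'>y$. Such a pair is an inversion, and we give it the sign $\sgn(y'-x)\in\{-1,0,1\}$. Let
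\[
\Phi(u)=\sum_{x'<x,\ u(x')>u(x)}\sgn\bigl(u(x')-x\bigr)
\]
be the sum of these signs. Note that $\Phi(u^{-1})=-\Phi(u)$.

\begin{lemma}\label{lem:edge}
If $u(k)<u(k+1)$, then
\begin{multline}\label{eq:edge}
\Phi(us_k)-\Phi(u)=\sgn\bigl(u(k+1)-k-1\bigr)\\
-\#\{y\in\{k,k+1\}: u(k)<y<u(k+1),\ u^{-1}(y)<k\}.
\end{multline}
Multiplication by $s_k$, on either side, changes $\Phi$ by at most $1$.
\end{lemma}
\begin{proof}
The first term is the sign of the new inversion. The only other net change comes from points $(x,y)$ with $x<k$ and $u(k)<y<u(k+1)$. For each of them, one sign changes from $\sgn(y-k)$ to $\sgn(y-k-1)$. This proves \eqref{eq:edge}. When the first term is $-1$, $0$ or $1$, the number subtracted is at most $0$, $1$ or $2$ respectively. Left multiplication follows by taking inverses.
\end{proof}

Now let $u\in S_{n-1}$, relabeled as a permutation of $\{1,\dots,n\}\setminus\{k\}$. Let $Q$ be the set of its points with $x>k>y$. Let
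\[
\alpha=\{(x_1,y_1),\dots,(x_a,y_a)\}\subset Q,\qquad x_1<\dots<x_a,\quad y_1<\dots<y_a,
\]
be an antichain for domination. Define $u^\alpha\in S_n$ by replacing $\alpha$ with the points
\begin{equation}\label{eq:insert}
(k,y_1),\ (x_1,y_2),\ \dots,\ (x_{a-1},y_a),\ (x_a,k).
\end{equation}
If $\alpha$ is empty, this means adding $(k,k)$.

\begin{lemma}\label{lem:insert}
Let $a'$ be the number of points of $Q$ dominated by a point of $\alpha$, and let $a''=|Q|-a-a'$. Then
\[
\ell(u^\alpha)-\ell(u)=a+2a'',\qquad \Phi(u^\alpha)-\Phi(u)=a+2a'.
\]
\end{lemma}
\begin{proof}
Neither $\alpha$ nor \eqref{eq:insert} contains an inversion. We compare their inversions with a remaining point $(x,y)$. If $x,y<k$ or $x,y>k$, the number and the signs of these inversions do not change. There are $|Q|$ points with $x<k<y$, and each gains one inversion, of sign $+1$.

Let $(x,y)\in Q\setminus\alpha$, and put $d=\#\{r:x_r<x\}-\#\{r:y_r<y\}$. The number of inversions changes from $|d|$ to $|d+1|$, and they all have sign $-1$. Moreover, $d<0$ exactly when $(x,y)$ is dominated by a point of $\alpha$. So $\ell$ changes by $|Q|+a''-a'$, and $\Phi$ changes by $|Q|-a''+a'$.
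\end{proof}

\subsection{The stratification by walks}
Every pair has a basis $e_1,\dots,e_n$ with
\[
F_k=\operatorname{span}(e_x:x\le k),\qquad E^k=\operatorname{span}(e_x:u(x)>k)
\]
for a unique $u\in S_n$, its \emph{position}. Transverse flags have position $\id$. In the smooth stack $P_n$ of pairs, those of position $u$ form a single orbit $P(u)$, of codimension $\ell(u)$ and with connected stabilizer.

For a single letter, let $Y$ be the stack of two pairs related as in Subsection \ref{ssec:flags}. It is smooth. For a lollipop this holds because each flag ranges over one orbit of the stabilizer of a hyperplane or of a one-dimensional subspace. Let $Y(u,u')\subset Y$ be the locus with positions $u$ before and $u'$ after the letter.

\begin{lemma}\label{lem:steps}
The locus $Y(u,u')$ is non-empty exactly for the following steps, to which we assign a cost.
\begin{itemize}
\item[-] Up edge in gap $k$: the \emph{move} $u'=us_k$, of cost $1$, and, if $\ell(us_k)>\ell(u)$, the step $u'=u$, of cost $0$. For a down edge, use $s_ku$ instead.
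\item[-] White lollipop: $u'=u^\alpha$, of cost $-|\alpha|$.
\item[-] Black lollipop: $u^{-1}=(u'^{-1})^\alpha$, of cost $-|\alpha|$.
\end{itemize}
In each case $Y(u,u')$ is irreducible, of codimension $\frac12\bigl(\ell(u)+\ell(u')+\cost\bigr)$ in $Y$.
\end{lemma}
\begin{proof}
For an up edge, $E$ determines one special point of $\mathbb P(F_{k+1}/F_{k-1})$. The position is the longer of $u$ and $us_k$ exactly when the $k$th subspace is this point. The assertions follow, and down edges are symmetric.

For a white lollipop, fix $(V,F,E)$. Write $V'=V\oplus\C e$, with
\[
F'_k=F'_{k-1}+\C e,\qquad E'^{k-1}=E'^k+\C(e+w),\qquad w\in V.
\]
This presents the fiber of $Y\to P_{n-1}$ as a quotient of the affine space of vectors $w$. The result depends only on $w$ modulo $F'_{k-1}+E'^k$, and that quotient space has a basis indexed by $Q$. Let $\alpha$ be the set of points in the support of $w$ in $Q$ that no other point of the support dominates. The vectors with a given $\alpha$ form an irreducible set of codimension $a''$.

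We may rescale a basis vector, or add to it multiples of those that it dominates. So we may assume that $w=e_{x_1}+\dots+e_{x_a}$. The vectors $e+e_{x_1}+\dots+e_{x_r}$, for $0\le r\le a$, have the positions \eqref{eq:insert} in the two flags of $V'$. With the remaining basis vectors they form a basis adapted to both flags. Hence $u'=u^\alpha$, and this permutation determines $\alpha$. The codimension is $\ell(u)+a''$, which has the stated value by Lemma \ref{lem:insert}. Black lollipops follow by duality.
\end{proof}

A \emph{walk} is a sequence $(u_c)$, $u_c\in S_{n_c}$, made of these steps. Its cost is the sum of their costs. The walk is trivial if $u_c=\id$ for all $c$. Each walk defines a stratum of $\cM(\bG)$.

\begin{prop}\label{prop:dimension}
The stack $\cM(\bG)$ is an irreducible local complete intersection. The stratum of a walk is irreducible, and its codimension is half the cost. A non-trivial walk has cost at least $2$.
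\end{prop}
\begin{proof}
The stack $\cM(\bG)$ is the fiber product of the smooth stacks $Y_1,\dots,Y_m$ over the smooth stacks $P_{n_c}$. After choosing bases of the vector spaces, it becomes a fiber product of smooth varieties over smooth varieties, modulo $\prod_c\mathrm{GL}_{n_c}$. Therefore each component has dimension at least
\[
d_0=\sum\dim Y_c-\sum\dim P_{n_c},
\]
and the stack is a local complete intersection if its dimension is $d_0$.

A stratum is the fiber product of the $Y_c(u_{c-1},u_c)$ over the $P(u_c)$, which are classifying stacks of connected groups. By Lemma \ref{lem:steps}, it is irreducible of dimension $d_0-\frac12\cost$.

Define the \emph{excess} of a step $u\to u'$ to be its cost plus $\Phi(u')-\Phi(u)$. The cost of a walk is the sum of the excesses. Every excess is non-negative, by Lemmas \ref{lem:edge} and \ref{lem:insert} and the identity $\Phi(u^{-1})=-\Phi(u)$.

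Across a lollipop, one of the two positions is the identity if and only if the other is. So a non-trivial walk contains a move $\id\to s_k$ and a move $s_l\to\id$. Both have excess $1$, since $\Phi$ vanishes on simple transpositions. Hence its cost is at least $2$. The transverse locus is thus the only stratum of dimension at least $d_0$, and the proposition follows.
\end{proof}

\subsection{Strata of codimension one}

\begin{prop}\label{prop:codim1}
For a walk of cost $2$, the faces $f$ such that $Z_f$ contains its stratum form a prime lens. This lens determines the walk.
\end{prop}
\begin{proof}
By the preceding proof, the walk leaves the identity once and returns once, and all its other steps have excess zero. So every other move changes $\Phi$ by $-1$.

We claim that each $u_c\ne\id$ has the following form. There are a \emph{bottom} line $i$ and a \emph{top} line $j>i$. Each line strictly between them has a label $\lw$, $\lz$ or $\lb$, and the remaining lines are \emph{outer}. The permutation is the single cycle that goes from $i$ up through the $\lb$-lines to $j$, and then down through the $\lw$-lines to $i$.

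This holds after the first move. At a white lollipop we have $|Q|\le1$, so the new line is outer or has label $\lz$ or $\lw$. At a black lollipop we have $|\alpha|\le1$, because \eqref{eq:insert} gives at least $|\alpha|$ points of $u_c^{-1}$ with $x>k\ge y$. So the line that ends is outer or has label $\lz$ or $\lb$. In both cases the other lines keep their status.

For an up edge, formula \eqref{eq:edge} gives the following complete table. An ascent means $u(k)<u(k+1)$.
\begin{center}
\small
\begin{tabular}{c|l|l|c|l}
&(tail, head)&type&$\Phi(us_k)-\Phi(u)$&effect of the move\\ \hline
1&(top, outer)&ascent&$-1$&head becomes top, tail becomes $\lb$\\
2&($\lw$, $\lw$ or top)&ascent&$-1$&tail becomes $\lz$\\
3&(bottom, $\lw$)&descent&$-1$&head becomes bottom\\
4&(bottom or $\lb$, $\lz$)&descent&$-1$&head becomes $\lb$\\
5&(bottom, top)&descent&$0$&return to $\id$\\
6&($\lz$ or $\lb$, $\lw$ or top)&descent&$\ge0$&\\
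7&(outer, outer or bottom)&ascent&$\ge0$&\\
8&($\lw$ or $\lz$, $\lz$), (any, $\lb$)&ascent&$\ge0$&
\end{tabular}
\end{center}
At a descent the move is forced. So row 6 never occurs, and in rows 7 and 8 there is no move. Reflection preserves the codimension of a stratum and the three labels, and it exchanges top and bottom. Applying the table to the reflected walk gives the mirror rules for down edges. This proves the claim.

The top and bottom lines trace two directed paths, from the tail of the first move to the head of the last. They bound a lens $R$. We have $F_k\cap E^k\neq0$ exactly for $i\le k<j$, so $R$ is the set of faces in the statement. The labeled segments are the horizontal segments in the interior of $R$.

By rows 1, 4, 6 and 8, a directed path that enters the interior from $\partial R$ visits only $\lb$-segments from then on. Hence $R$ has no chord. The label $\lb$ is created only in rows 1 and 4, so the $\lb$-segments are exactly those that can be reached from $\partial R$.

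A directed path starting on an $\lz$-segment visits only $\lz$- and $\lb$-segments, since row 6 is excluded. A line cannot end while it has label $\lw$. It loses that label either by joining $\partial R$, in row 3, or at an edge leading to $\partial R$ or to another $\lw$-segment, in row 2. By induction from the right, the $\lw$-segments are exactly those from which $\partial R$ can be reached. So $R$ determines all labels, and therefore the walk.
\end{proof}

\section{The Chart of a Prime Lens}\label{sec:chart}

In this section we construct, for each prime lens, a smooth open subvariety of $\fM$ that meets the corresponding stratum. We do so by simplifying the graph until only a rectangle remains.

\subsection{Local modifications}

\begin{lemma}\label{lem:moves}
Let $\bG'$ be obtained from $\bG$ by one of the following modifications, or by its image under reflection and duality.
\begin{itemize}
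\item[(1)] Exchange a black lollipop with the preceding letter, when that letter does not involve its line.
\item[(2)] Replace an edge $k\to k+1$ followed by the black lollipop of line $k$ with an edge $k+1\to k$ followed by the black lollipop of line $k+1$.
\item[(3)] Delete an edge that is immediately followed by the black lollipop of the line through its head.
\item[(4)] Delete any vertical edge.
\item[(5)] Delete a line whose two lollipops are consecutive letters.
\end{itemize}
In cases (1) and (2), $\cM(\bG)\cong\cM(\bG')$. In case (5), $\cM(\bG)\cong\cM(\bG')\times B\C^\times$. In case (3), an open substack of $\cM(\bG)$ containing the transverse locus is a $\C^\times$-torsor over $\cM(\bG')$. In case (4), the same holds over $\cM(\bG')\setminus Z_h$, where $h$ is the face, or unbounded component, containing the deleted edge.

These morphisms pull $Z_{f'}$ back to $Z_f$, where $f'$ is the face or unbounded component of $\bG'$ containing $f$. On transverse loci they preserve the transport along the directed paths that remain.
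\end{lemma}
\begin{proof}
(1) Let the black lollipop be at $k$, with kernel $K$. Suppose that the preceding letter is an edge, changing $F_j$ say. Then $j\neq k-1,k$. The conditions on $K$ are unaffected, and $F_{j+1}/F_{j-1}$ maps isomorphically to the corresponding subquotient of $V/K$. So the letters commute.

For two black lollipops at positions $k<l$ of $V$, both orders describe subspaces $K_k,K_l\subset V$ satisfying the lollipop conditions at $k$ and at $l$. Indeed, $F_k$ injects into $V/K_l$ and $E^{l-1}$ injects into $V/K_k$, so the second kernel has a unique such lift.

For a white lollipop at $l$, we may assume by reflection that $l>k$. The data are $V\subset V'\to V''=V'/K$. Since $K\subset F'_k\subset V$, they give $V\to V/K\subset V''$. Conversely, $E'^k$ maps isomorphically onto $E''^{k-1}$, meets $V$ in $E^k$, and spans $V'$ together with $V$. So $V'$ is recovered as the pushout of $V\leftarrow E^k\to E''^{k-1}$. Its flags are also recovered. The members containing $K$ are preimages from $V''$, and the others lie in $F_{k-1}$ or in $E''^{k-1}$.

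(2) Both words describe the quotient by a one-dimensional $K\subset F_{k+1}\cap E^{k-1}$ contained in neither $F_k$ nor $E^k$. The intermediate flag is given by $F'_k=F_{k-1}+K$ in the first word, and by $E'^k=E^{k+1}+K$ in the second.

(3) Say that the edge is $k+1\to k$, so that it replaces $E^k$ by $E'^k$. The flags induced on $V/K$ do not depend on $E'^k$. Impose the open condition $K\not\subset E^k$, which holds on the transverse locus because $K\subset F_k$. Forgetting $E'^k$ then gives a point of $\cM(\bG')$. The fiber is $\mathbb P(E^{k-1}/E^{k+1})$ with the two distinct points given by $E^k$ and $K$ removed, which is a $\C^\times$-torsor.

(4) Say that the edge replaces $F_k$ by $F'_k$. Impose that both are complementary to $E^k$. Then $F'=(1+\lambda)F$ for a unique nonzero map
\[
\lambda:V/(F_{k-1}+E^k)\longrightarrow F_{k+1}\cap E^k
\]
of one-dimensional spaces. The automorphism $1+\lambda$ preserves $E$, so it identifies the pairs on the two sides of the edge. This gives a point of $\cM(\bG')\setminus Z_h$, and the choices of $\lambda$ form a $\C^\times$-torsor.

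(5) The middle vector space is $V\oplus K$, and its flags are determined by those of $V$. The only additional datum is the one-dimensional space $K$.

In all cases the pairs on the two sides of the modified letters are retained, and every face meets a retained column. The composite linear map between the two sides is retained too, except that in (4) the entry of the deleted edge is discarded. This proves the last assertions.
\end{proof}

\subsection{Reduction to a rectangle}
Let
\[
H=\{(A,A',X)\in\C^2\times\C^\times: AA'=1+X\}.
\]
This is the open subset $AA'\neq1$ of $\C^2$.

\begin{definition}
A \emph{model} for a prime lens $R$ is an open substack $\cW\subset\cM(\bG)$, containing the transverse locus, with an isomorphism $\cW\cong[(H\times\bT_1)/\bT_2]$ such that:
\begin{itemize}
\item[-] $\bT_1$ and $\bT_2$ are tori. The torus $\bT_2$ acts on $\bT_1$ through a homomorphism, and it scales $A$ and $A'$ by opposite characters.
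\item[-] $Z_f\cap\cW$ is the divisor $A=0$ if $f\subset R$, and is empty otherwise.
\item[-] $X=X_{\gamma_R}$ on the transverse locus.
\end{itemize}
\end{definition}

Line bundles on $H\times\bT_1$ are trivial, and their $\bT_2$-linearizations are given by characters. So a $\C^\times$-torsor over such a quotient has the same form, with $\bT_1\times\C^\times$ in place of $\bT_1$. A product with $B\C^\times$ also has the same form. Hence models pull back under the morphisms of Lemma \ref{lem:moves}, provided that in case (4) the edge lies outside $R$.

\begin{lemma}\label{lem:rectangle}
If $\bG$ consists of two lines and two vertical edges, its face has a model.
\end{lemma}
\begin{proof}
The lollipop conditions say exactly that the pairs before the first edge and after the second edge are transverse. Let $p_2=F_1$ and $p_4=E^1$ in the middle column. Let $p_1$ be the subspace replaced at the first edge, and $p_3$ the one created at the second. Then $\cM(\bG)$ parametrizes a plane $V$ with four points $p_i\in\mathbb P(V)$ such that $p_1,p_3\notin\{p_2,p_4\}$. We may take them to be spanned by
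\[
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,z),\quad v_4=(A,1),\qquad Az\ne1.
\]
The remaining symmetry is the diagonal torus, and $Z_f$ is $A=0$.

On the transverse locus, use $v_2,v_4$ as a basis. Let $\lambda,\mu$ be the transports from the source to the middle column along the lower and upper paths. Let $\lambda',\mu'$ be the transports from there to the sink. Then $p_1$ is spanned by $(\lambda,\mu)$, and $p_3$ is the kernel of the covector $(\lambda',\mu')$. With $[ij]=\det(v_i,v_j)$, this gives
\[
X_{\gamma_R}=\frac{\lambda\lambda'}{\mu\mu'}=\frac{[14][23]}{[12][34]}=\frac1{Az-1}.
\]
Setting $X=X_{\gamma_R}$ and $A'=zX$ gives the model.
\end{proof}

\begin{prop}\label{prop:chart}
For every prime lens $R$ there is an open subvariety $W_R\subset\fM$, isomorphic to the product of $H$ and a torus, in which $U_0=\{A\ne0\}$ and $X=X_{\gamma_R}$. On $W_R$, each $A_\eta$ is a unit times $A^{\ip{\eta}{\gamma_R}}$.
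\end{prop}
\begin{proof}
We first show that $R$ has a model, by reducing to Lemma \ref{lem:rectangle}. The lens remains prime at each stage.

\emph{Interior edges.} Suppose that a vertical edge runs through the interior of $R$. As there is no chord, either $\partial R$ cannot be reached from its head, or its tail cannot be reached from $\partial R$. By duality we may assume the former. Take the rightmost interior vertical edge with this property. Any later vertical edge meeting the line through its head would have the same property. So the head is the last trivalent vertex of its line. Bring the black lollipop next to the edge by (1), and delete the edge by (3). Repeat until no interior vertical edge is left.

\emph{Boundary edges.} Consider a vertical edge of $\partial R$ other than the first and the last. One of its endpoints is a reflex corner, from which a horizontal segment runs into the interior. The segment runs to the right if the corner is black, and to the left if it is white. It has no further trivalent vertex, since there are no chords and no interior vertical edges. Bring its lollipop next to the edge by (1) and apply (2), or use their duals. The boundary of $R$ now runs horizontally there, and the vertical edge lies outside $R$. Repeat until $R$ is a rectangle.

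\emph{The rest of the graph.} Delete the vertical edges outside $R$ by (4). All lines except two are now isolated, and we delete them by (1) and (5). Lemma \ref{lem:rectangle} applies, so $R$ has a model.

Let $W_R\subset\fM$ be the preimage of the model. It again has the form $[(H\times\bT_1)/\bT_2]$. For $f\subset R$, the invariant function $\Delta_f$ is a scalar multiple of $AX^r\chi$, for some $r\in\Z$ and some character $\chi$ of $\bT_1$. So the kernel of $\bT_2\to\bT_1$ acts trivially on $H\times\bT_1$. This kernel is trivial, because the points of $U_0$ have trivial stabilizers. The coordinates $A\chi$, $A'\chi^{-1}$ and $X$ now identify $W_R$ with $H\times(\bT_1/\bT_2)$. The last assertion holds for the generators of $M$ given in Subsection \ref{ssec:torus}, by \eqref{eq:winding}, and hence for all $\eta$.
\end{proof}

\section{Construction of the Cluster Structure}\label{sec:cluster}

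In this section we prove the results stated in the introduction. The cycles $\gamma_R$ may be dependent, so the full rank criterion of \cite{BFZ} is not available. We begin with a replacement.

\subsection{Mutations of dependent cycles}
Let $\mathbb K$ be the function field of $U_0$. A \emph{seed} $\bs$ consists of a finite family $(\gamma_i)$ of primitive vectors in $H_1(L)$, possibly with repetitions, and a homomorphism $M\to\mathbb K^\times$, $\eta\mapsto A_\eta$, which identifies $\mathbb K$ with the fraction field of $\C[M]$. Let $\C[M]_\bs\subset\mathbb K$ be the image of $\C[M]$. The mutation at $k$ is the seed given by
\begin{equation}\label{eq:mutation}
A'_\eta=A_\eta(1+X_{\gamma_k})^{-\ip{\eta}{\gamma_k}},\qquad
\gamma'_k=-\gamma_k,\qquad
\gamma'_i=\gamma_i+[\ip{\gamma_i}{\gamma_k}]_+\gamma_k\quad(i\ne k).
\end{equation}

Let $\beta\in H_1(L)$ be primitive. It is primitive in both $M$ and $N$. So we can choose $t=A_\eta$ with $\ip{\eta}{\beta}=1$, and $1+X_\beta$ is a prime element of $\C[\beta^\perp]$. For $r\in\Z$, define a valuation on $\mathbb K$ by
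\[
v_{\beta,r}\Bigl(\sum_n g_nt^n\Bigr)=\min_n\bigl(rn+\ord_{1+X_\beta}g_n\bigr),\qquad g_n\in\C[\beta^\perp].
\]
We have $v_{-\beta,r}=v_{\beta,-r}$. A Laurent polynomial $\varphi$ remains Laurent after a mutation along $\beta$ if and only if $v_{\beta,1}(\varphi)\ge0$. Let $r_\beta$ be the multiplicity of $\beta$ in $\bs$, and put
\[
\cB(\bs)=\{\varphi\in\C[M]_\bs: v_{\beta,r_\beta}(\varphi)\ge0\text{ for all primitive }\beta\}.
\]

\begin{lemma}[{cf.\ \cite[Theorem 3.1]{CMG}}]\label{lem:laurent}
If $\bs'$ is a mutation of $\bs$, then $\cB(\bs)\subset\cB(\bs')$.
\end{lemma}
\begin{proof}
Let the mutation be along $\gamma$, and let $\varphi\in\cB(\bs)$. The function $r\mapsto v_{\gamma,r}(\varphi)$ is concave. It is non-negative at $0$ and at $r_\gamma\ge1$, hence at $1$. So $\varphi\in\C[M]_{\bs'}$.

Write $v'$ for the valuations of $\bs'$. Then $v'_{\gamma,r}=v_{\gamma,r+1}$. The new multiplicities of $\gamma$ and $-\gamma$ are $r_\gamma-1$ and $r_{-\gamma}+1$. So the conditions at $\pm\gamma$ are the same for both seeds.

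Let $\beta\ne\pm\gamma$ have multiplicity $r\ge1$, and put $\varepsilon=\ip{\beta}{\gamma}$ and $v=v_{\beta,r}$. The vector $\beta'=\beta+[\varepsilon]_+\gamma$ has multiplicity $r$ in $\bs'$. If $\varepsilon>0$, set $w=1+X_\gamma^{-1}$ and $\tau\eta=\eta+\ip{\eta}{\gamma}\gamma$. Otherwise set $w=1+X_\gamma$ and $\tau=\id$. In both cases $\tau$ preserves the pairing with $H_1(L)$, we have $\tau\beta=\beta'$, and $A'_{\tau\eta}=A_\eta w^{-\ip{\eta}{\gamma}}$. Therefore $v'_{\beta',r}=v\circ\theta$, where $\theta$ is the automorphism $A_\eta\mapsto A_\eta w^{\ip{\eta}{\gamma}}$ of $\mathbb K$.

If $\varepsilon\ne0$, then $v(w-1)=r|\varepsilon|\ge1$. If $\varepsilon=0$, then $w$ is a prime of $\C[\beta^\perp]$ not associated with $1+X_\beta$. In both cases $v(w)=0$, and
\[
\theta(1+X_\beta)=(1+X_\beta)+X_\beta(w^\varepsilon-1)
\]
has valuation at least $1$. Now $\varphi$ is a sum of terms $g(1+X_\beta)^et^n$, with $g\in\C[\beta^\perp]$, $e\ge0$ and $e+rn\ge0$. The image of each term under $\theta$ has non-negative valuation. Hence $v'_{\beta',r}(\varphi)\ge0$.
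\end{proof}

\subsection{Proof of the Main Theorem}
By Proposition \ref{prop:dimension}, $\fM$ is an irreducible local complete intersection. The complement of $U_0$ is the zero locus of $\prod_f\Delta_f$, so it has pure codimension one. Each of its components is the closure of the stratum of a walk of cost $2$. By Proposition \ref{prop:codim1}, the faces whose functions vanish on a component form a prime lens, and each prime lens arises from at most one component.

Conversely, for $R\in\cR$, the closure $D_R$ of $\{A=0\}\subset W_R$ is such a component, with lens $R$. By Proposition \ref{prop:chart}, $\fM$ is smooth at the generic point of $D_R$, and $\ord_{D_R}A_\eta=\ip{\eta}{\gamma_R}$. So $\fM$ is Cohen--Macaulay and regular in codimension one. It is normal by Serre's criterion, applied on a smooth atlas. This proves (i).

For (ii), take $U_R=\{A'\ne0\}\subset W_R$. This is a torus, and it contains the generic point of $D_R$. Up to scalars, the units on $W_R$ are the $A_\eta$ with $\ip{\eta}{\gamma_R}=0$. The characters of $U_R$ are generated by these units and by $A'=(1+X)/A$, as claimed.

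For (iii), the class group of $U_0$ is trivial. So that of $\fM$ is the cokernel of the map $M\to\Z^\cR$, $\eta\mapsto(\ip{\eta}{\gamma_R})_R$. By Proposition \ref{prop:hulls}(2), this is $\Z^I/M\cong\Z^\rho$.

Let $\bs_0$ be the seed formed by the merodromies and the cycles $\gamma_R$. These cycles are primitive and distinct. By normality and (ii),
\[
\cO(\fM)=\cO(U_0)\cap\bigcap_{R\in\cR}\cO(U_R)=\cB(\bs_0).
\]
By Lemma \ref{lem:laurent}, this ring lies in $\C[M]_\bs$ for every seed $\bs$ obtained from $\bs_0$ by mutations. Hence
\begin{equation}\label{eq:allseeds}
\cO(\fM)=\bigcap_\bs\C[M]_\bs.
\end{equation}

It remains to compare with $\cU(\bG)$. In the lattice form of \cite[\S2]{GHK}, the mutations of $\cU(\bG)$ are given by the formulas \eqref{eq:mutation}, with $\Z^I$ in place of $M$ and a basis of its dual lattice in place of the $\gamma_i$. That basis maps to the $\gamma_i$ under the transpose of $M\subset\Z^I$. By \eqref{eq:embed}, the monomial $\prod_ix_i^{\epsilon_{Ri}}$ equals $X_{\gamma_R}$ and has degree zero. By induction on the number of mutations, a monomial with exponent in $\Z^I$ has the same degree in every seed, and the restriction to $M$ of each seed of $\cU(\bG)$ is the corresponding seed $\bs$. So the degree zero part of its Laurent ring is $\C[M]_\bs$. Now \eqref{eq:allseeds} gives (iii).\qed

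\begin{proof}[Proof of Corollary \ref{cor:X}]
Take invariants in \eqref{eq:allseeds} under the torus that rescales the decorations. In every seed, $A_\eta$ has weight $\partial\eta\in H_0(\La\setminus T)$. This weight vanishes exactly for $\eta\in H_1(L)$.
\end{proof}

\subsection{Characterization of completeness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:main}(i), the zero locus of $\Delta_f$ is $\bigcup_{R\supset f}D_R$. A lens containing $f$ contains $\bS_f$, so the second condition in the definition of completeness always holds. Thus (b) and (c) are equivalent.

Assume (a). By Proposition \ref{prop:hulls}(3) we have $\rho=0$, so $\cO(\fM)=\cU(\bG)$ and the $x_i$ are the dual merodromies. The divisor of $x_R$ is $D_R$, and the frozen variables have trivial divisor. Hence $x_R$ is prime and the frozen variables are units. This gives (d) and (e). The class group is trivial and $\fM$ is normal, so the decomposition of divisors gives unique factorization in $\cO(\fM)$. This gives (c).

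Assume now that (a) fails, so that $\mathcal C$ is not simplicial. Then some $\gamma_R$ has a negative coefficient in the basis given by the hulls. The corresponding dual merodromy has a pole along $D_R$, and (d) fails.

Let $M^+=\{\eta: A_\eta\in\cO(\fM)\}$. It is the set of lattice points of the cone dual to $\mathcal C$, so it is not of the form $\Z_{\ge0}^a\times\Z^b$. We show that (c) and (e) would each force this form.

A factor of $A_\eta$ in $\cO(\fM)$ is a unit on $U_0$, hence a scalar multiple of a merodromy. So under (c), the monoid $M^+$ modulo its units is free on the prime merodromies.

Under (e), the variables of the seed are, up to scalars, a basis of the characters of $U_0$. Consider a Laurent monomial in them that belongs to the upper cluster algebra. If it has a negative exponent at a mutable variable, mutating there shows that the exchange binomial is a constant, so the variable is a unit. A negative exponent at a frozen variable is likewise possible only if that variable is a unit. So $M^+$ again has the excluded form.
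\end{proof}

\begin{remark}
For a non-laminar graph, a different choice of filling does not restore the conclusion of \cite[Theorem 1.1]{CW}. Indeed, consider any seed whose cycles are absolute and belong to a basis of $H_1(L,T)$. By Lemma \ref{lem:laurent}, its upper cluster algebra is the set of Laurent polynomials on which the valuations $v_k=v_{\gamma_k,1}$ are non-negative, and $v_k(x_i)=\delta_{ik}$. Every irreducible Laurent polynomial can be multiplied by a monomial so that all $v_k$ vanish on it. These elements and the mutable $x_k$ are prime, and every nonzero element is a unit times a product of them. So this upper cluster algebra is factorial, whereas $\cO(\fM)$ is not.
\end{remark}

\section{Two Examples}

The first example shows that the completeness hypothesis cannot be removed. The second shows that laminar graphs give moduli stacks that are not braid varieties.

\begin{example}\label{ex:counter}
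Let $\bG$ be the graph in Figure \ref{fig:example}. The faces $p$ and $q$ are lenses, and so is $f\cup p\cup q$. Each of $f$, $f\cup p$ and $f\cup q$ has a black left-pointing $270^\circ$ corner. The same argument applies to $g$, so the hulls are
\[
p,\qquad q,\qquad \bS_f=f\cup p\cup q,\qquad \bS_g=g\cup p\cup q.
\]
Their boundaries form a basis of $H_1(L)$, and $\bG$ is not laminar. The only other unions of hulls are $p\cup q$, which has a chord, and the prime lens $R=\bS_f\cup\bS_g$. So there are five prime lenses, with the relation
\[
\gamma_R=\gamma_{\bS_f}+\gamma_{\bS_g}-\gamma_p-\gamma_q.
\]
The class group of $\fM$ is $\Z$. The merodromy dual to $\gamma_p$ is $\Delta_p/(\Delta_f\Delta_g)$, up to a unit, and it has a simple pole along $D_R$.
\end{example}

\begin{example}\label{ex:stack}
In Figure \ref{fig:example}, write $O$ for the two vertical edges that leave the middle line and $I$ for the two that enter it. Replace the sequence $OI$ by $OIIOOI$. All faces are rectangles, except for the faces $f$ and $g$ that contain lollipops. The face $f$ lies in a lens ending at the first $I$, and $g$ lies in a lens starting at the last $O$. So the graph is laminar, and $\cO(\fM)$ is a factorial upper cluster algebra.

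Choose distinct planes $\Pi,\Pi'\subset\C^3$. Put $K=\Pi\cap\Pi'$, and choose a one-dimensional subspace $K'\subset\Pi$ different from $K$. Use $\Pi\subset\C^3$ at the white lollipop of the middle line and $\C^3\to\C^3/K$ at its black lollipop. Between them, before and after each of the six blocks, let the two flags be equal and take the successive values
\[
(K,\Pi'),\ (K,\Pi),\ (K',\Pi),\ (K,\Pi),\ (K,\Pi'),\ (K,\Pi),\ (K',\Pi).
\]
Choose transverse pairs beyond the two outer edges, and any decoration. This is a point of $\fM$.

Let $\nu$ be an endomorphism of $\C^3$ with kernel $\Pi$ and image $K$. For every $t\in\C$, the unipotent map $1+t\nu$ preserves all these flags and induces the identity on $\Pi$ and on $\C^3/K$. So it is an automorphism of the decorated sheaf, and $\fM$ is not a variety.
\end{example}

\end{document}
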